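\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\bf Subdiffusive front fluctuations for super-Brownian motions with random spatially dependent branching mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a supercritical super-Brownian motion in $\R^d$, $d\ge2$, whose branching mechanism is chosen independently in each unit cube. We assume the velocity condition under which, in dimension one, branching fronts in a random medium have Gaussian fluctuations of order $\sqrt t$. We prove that in every higher dimension the fluctuations are of smaller order. The hitting time of a set at distance $n$ is exponentially concentrated on the scale $\sqrt{n/\log n}$, and the radius of the support at time $t$ on the scale $\sqrt{t/\log t}$. The same bounds hold for branching Brownian motion and for the random Fisher--KPP equation. The proof works directly with the nonlinear equation. We show that the logarithm of a Laplace transform in time of its solution is concentrated, and that under the velocity condition this transform determines the arrival time of the front.
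\end{abstract}

\section{Introduction and main results}

\subsection{Super-Brownian motions in a random medium}

Let $d\ge2$, and put $Q_z:=z+[0,1)^d$ for $z\in\Z^d$. An \emph{environment} is a family $\omega$ of triples $\omega_z=(\beta_z,\alpha_z,\pi_z)$, $z\in\Z^d$, where $\pi_z$ is a measure on $(0,\infty)$ and
\begin{equation}\label{A1}
0<\beta_-\le\beta_z\le\beta_+,\qquad 0<\alpha_-\le\alpha_z\le\alpha_z+\frac12\int r^2\pi_z(dr)\le\alpha_+ \tag{A1}
\end{equation}
for fixed constants $\beta_\pm,\alpha_\pm$. For $x\in Q_z$ and $u\ge0$ we set $\beta(x):=\beta_z$ and
\[
\psi(x,u):=-\beta_zu+\alpha_zu^2+\int_{(0,\infty)}(\e^{-ur}-1+ur)\,\pi_z(dr).
\]
Under the probability $\p$, with expectation $\E$, the triples are i.i.d., and $\beta_+$ is the essential supremum of $\beta_0$. No regularity of their common law is assumed.

Given $\omega$, let $(X_t)_{t\ge0}$ be the super-Brownian motion with branching mechanism $\psi$, with weakly right-continuous paths. Its law when started from $\delta_x$ is $\pp^\omega_{x}$. For bounded measurable $f,\phi\ge0$, the function
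\[
u(t,x)=-\log\pp^\omega_x\Big[\exp\Big\{-\langle f,X_t\rangle-\int_0^t\langle\phi,X_s\rangle ds\Big\}\Big]
\]
is the unique nonnegative locally bounded mild solution of
\begin{equation}\label{pde}
\partial_tu=\tfrac12\Delta u-\psi(x,u)+\phi,\qquad u(0,\cdot)=f;
\end{equation}
see \cite{D93} and \cite[Chapter 5]{Li}. The annealed law is $\bp:=\int\pp^\omega_0\,\p(d\omega)$.

\subsection{Notation and some facts}

We write $(B_t,\Pi_x)$ for Brownian motion, $P_t$ for its semigroup and $p_t$ for the Gaussian kernel. Let $e_\beta(t):=\exp\{\int_0^t\beta(B_s)ds\}$ and $P^\beta_tf(x):=\Pi_x[e_\beta(t)f(B_t)]$, with kernel $p^\beta_t(x,y)$. Positive constants $c,C$ may change between lines. They depend only on $d$, on the law of $\omega_0$ and on parameters that have been fixed. For $n\ge3$ let
\[
\sigma_n:=\sqrt{n/\log n}.
\]

A \emph{target} is a nonempty union $A$ of open balls of radius one. Open half-spaces and exteriors of closed balls are targets. Define
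\[
\tau_A:=\inf\{t:X_t(A)>0\},\qquad R_t:=\sup\{|x|:x\in\operatorname{supp}X_t\},
\]
and let $\mathcal S:=\{X_t\ne0\text{ for all }t\}$. The constant $\beta_-/\alpha_+$ is a subsolution of \eqref{pde}, so $\bp(\mathcal S)\ge1-\e^{-\beta_-/\alpha_+}$.

Two speeds are attached to each unit vector $e$. For $\lambda>\beta_+$ let
\[
G_\lambda(x,y):=\int_0^\infty\e^{-\lambda t}P^\beta_t\1_{B(y,1)}(x)\,dt .
\]
We show in Section \ref{norms} that there are norms $\mu$ and $a_\lambda$ such that, as $N\to\infty$,
\[
N^{-1}\tau_{B(Nx,1)}\to\mu(x)\ \text{ in $\bp(\cdot\,|\,\mathcal S)$-probability},\qquad -N^{-1}\E\log G_\lambda(0,Nx)\to a_\lambda(x).
\]
The $a_\lambda$ are the quenched Lyapunov exponents of $\beta$, as in \cite{Sz}, and they are concave in $\lambda$. The \emph{front speed} $v_0(e)$ and the \emph{critical speed} $v_c(e)$ are given by
\[
\frac1{v_0(e)}:=\mu(e),\qquad \frac1{v_c(e)}:=\sup_{\beta_+<\lambda<\lambda'}\frac{a_{\lambda'}(e)-a_\lambda(e)}{\lambda'-\lambda}\in(0,\infty].
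\]
Our second assumption is the velocity condition
\begin{equation}\label{A2}
v_0(e)>v_c(e)\quad\text{for every unit vector }e.\tag{A2}
\end{equation}
It is the $d$-dimensional form of the condition (VEL) of \v Cern\'y and Drewitz \cite{CD}, which is also assumed in \cite{DS,HRS,CDO}.

\begin{remark}\rm
Condition \eqref{A2} holds if $\beta_+<\frac54\beta_-$. Hence it holds for any bounded law of $\beta_0$ after a large enough constant is added. Indeed, comparison with homogeneous media gives $v_0(e)\ge\sqrt{2\beta_-}$, by \cite{AW}, and
\[
\sqrt{2(\lambda-\beta_+)}\le a_\lambda(e)\le\sqrt{2(\lambda-\beta_-)}.
\]
If $\beta_+=\beta_-$, then $v_c=0$. Otherwise, taking $\lambda'=\beta_++4(\beta_+-\beta_-)$ and $\lambda\downarrow\beta_+$ gives $v_c(e)\le\sqrt{8(\beta_+-\beta_-)}$.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{thm1}
Assume \eqref{A1} and \eqref{A2}. For each target $A$ there is a non-random number $t_A$ with the following property. If $n\ge3$, $\dist(0,A)\le n$ and $s\ge0$, then
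\[
\bp(\tau_A\le t_A-s\sigma_n)\le C\e^{-cs},
\]
and, for every time $t\ge t_A+s\sigma_n$,
\[
\bp\big(X_t\ne0,\ X_t(A)=0\big)\le C\e^{-cs}.
\]
The constants do not depend on $A$. In particular,
\[
\Var(\tau_A\,|\,\mathcal S)\le \frac{Cn}{\log n}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{A1} and \eqref{A2}. There is a non-random function $r_t$ such that for all large $t$ and all $s\ge0$,
\[
\bp\big(X_t\ne0,\ |R_t-r_t|>s\sigma_t\big)\le C\e^{-cs}.
\]
\end{theorem}

The choice $\alpha_z=\beta_z$, $\pi_z=0$ turns \eqref{pde} into the Fisher--KPP equation
\begin{equation}\label{kpp}
\partial_tv=\tfrac12\Delta v+\beta(x)v(1-v).
\end{equation}
This is the equation of binary branching Brownian motion with branching rate $\beta(x)$. Let $M_t$ be the largest distance from the origin of a particle of that process at time $t$, when it starts from one particle at $0$.

\begin{theorem}\label{thm3}
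Assume \eqref{A1} and \eqref{A2}, with $\alpha_z=\beta_z$ and $\pi_z=0$.
\begin{description}
\item{(i)} Let $v$ solve \eqref{kpp} with $v(0,\cdot)=\1_A$, and let $A,n,s,t_A$ be as in Theorem \ref{thm1}. With $\p$-probability at least $1-C\e^{-cs}$, we have $v(t,0)\le C\e^{-cs}$ for all $t\le t_A-s\sigma_n$, and $v(t,0)\ge1-C\e^{-cs}$ for all $t\ge t_A+s\sigma_n$.
\item{(ii)} For all large $t$ and all $s\ge0$, the annealed probability of $\{|M_t-r_t|>s\sigma_t\}$ is at most $C\e^{-cs}$. In particular, $\Var M_t\le Ct/\log t$.
\end{description}
\end{theorem}

Our starting point is the work of Ren and Yang \cite{RY}. They treated one-dimensional super-Brownian motion with a compactly supported mechanism, and found its limit law in a frame moving at constant speed. When the inhomogeneity fills the whole space, the medium itself makes the front fluctuate, and the first question is by how much.

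In dimension one the answer is $\sqrt t$. Under the velocity condition, invariance principles were proved by \v Cern\'y and Drewitz \cite{CD} for branching random walk, by Drewitz and Schmitz \cite{DS} for the Fisher--KPP equation, and by Hou, Ren and Song \cite{HRS} for branching Brownian motion. Quenched tightness was proved in \cite{CDO}. For $d\ge2$ the first order behaviour is known from shape theorems and homogenization \cite{CP,LS}. Our theorems show that the one-dimensional central limit theorem has no analogue in any dimension $d\ge2$: no deterministic centring gives $R_t$ or $M_t$ a nondegenerate limit on the scale $\sqrt t$. We know of no earlier subdiffusive bound for these fronts.

The scale $\sqrt{n/\log n}$ was found for first-passage percolation by Benjamini, Kalai and Schramm \cite{BKS}, and exponential tails were added in \cite{BR,DHS}. Similar bounds hold for lattice Green functions \cite{So}, directed polymers \cite{AZ} and a Hamilton--Jacobi equation \cite{MN}. We use their scheme, which combines Talagrand's inequality with an average over translations. In all those models the quantity of interest is an optimum or a sum over paths of weights fixed by the medium. This is not so for a branching front. The potential in its Feynman--Kac formula contains the solution itself. Moreover, a lineage may profit from a long stay in one favourable cube, so the influence of a cube has no obvious bound. The one-dimensional proofs compare the front with that of the linearized equation up to an error $O(\log t)$. We make no such comparison.

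Our proof has two new steps. Let $u$ solve \eqref{pde} with $f=0$ and $\phi=\1_A$, and consider
\[
\Phi=-\log\int_0^\infty\e^{-\gamma t}u(t,0)\,dt,\qquad\gamma>\beta_+ .
\]
First, the nonlinear potential is monotone in time, and this yields deterministic bounds on the influence of every box on $\Phi$ (Lemma \ref{occ}). Concentration of $\Phi$ follows without \eqref{A2}. Second, under \eqref{A2} and for $\gamma$ close to $\beta_+$, the weight $\e^{-\gamma t}$ favours paths slower than the front. We deduce that early arrivals contribute little to the integral, so that $\Phi/\gamma$ is close to the arrival time (Proposition \ref{key}).

We do not claim that the scale is optimal. A power of $n$ can be saved in rotationally invariant first-passage percolation \cite{BSS,ABR}, and one expects the same here. We prove nothing about the front when \eqref{A2} fails. Heuristically, rare favourable regions then take over and produce larger fluctuations.

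Section \ref{sec2} contains estimates valid in every environment. Theorem \ref{thm1} is proved in Section \ref{sec3}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec4}. The Appendix gives the form of Talagrand's inequality that we need.

\section{Estimates on the Feynman--Kac functionals}\label{sec2}

In this section $\omega$ is any environment satisfying \eqref{A1}. Constants do not depend on $\omega$ or on the target $A$.

Put $g(x,u):=-\psi(x,u)/u$ and $g(x,0):=\beta(x)$. For $0\le u\le u'$,
\begin{equation}\label{g}
\beta(x)-\alpha_+u\le g(x,u)\le\beta(x)-\alpha_-u,\qquad g(x,u')-g(x,u)\le-\alpha_-(u'-u).
\end{equation}
Fix $K_0\ge1$ with $\beta_+K_0-\alpha_-K_0^2+1\le0$, and let $K:=\beta_++\alpha_+K_0$. Solutions of \eqref{pde} with $f,\phi\le1$ are bounded by $K_0$, and $|g|\le K$ along them. We shall often use the bound
\[
\Pi_0\Big(\sup_{s\le t}|B_s|\ge\ell\Big)\le C\e^{-c\ell^2/t}.
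\]

\subsection{Time-dependent potentials}

Fix $\gamma>\beta_+$ and let $\delta_0:=(\gamma-\beta_+)/2$. Write $\hat u(x):=\int_0^\infty\e^{-\gamma t}u(t,x)dt$. For a bounded measurable function $q(t,x)$ let
\[
u_q(t,x):=\Pi_x\int_0^t\exp\Big\{\int_0^sq(t-r,B_r)dr\Big\}\1_A(B_s)\,ds .
\]
This solves $\partial_tu=\frac12\Delta u+qu+\1_A$ with $u(0,\cdot)=0$. Let $k_q(a,y;t,x)$, $a<t$, be the corresponding fundamental solution. It equals $p_{t-a}(x-y)$ times the expectation of $\exp\{\int_0^{t-a}q(t-r,B_r)dr\}$ for a Brownian bridge from $x$ to $y$. We call $q$ \emph{admissible} if $-K\le q\le\beta_+$ and $q$ is nonincreasing in $t$.

\begin{lemma}\label{harnack}
Let $q$ be admissible.
\begin{description}
\item{(i)} If $t\ge0$, $m\ge1$ is an integer and $|x-y|\le m$, then $u_q(t,x)\le C^mu_q(t+2m,y)$. If $t\ge1$ and $\dist(x,A)\le1$, then $u_q(t,x)\ge c$.
\item{(ii)} We have $|\log\hat u_q(x)-\log\hat u_q(y)|\le C(1+|x-y|)$ and $c\e^{-C\dist(x,A)}\le\hat u_q(x)\le C$.
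\item{(iii)} If $B(x,\ell)\cap A=\emptyset$, then $\hat u_q(x)\le C\e^{-c\ell}\sup_{|y-x|=\ell}\hat u_q(y)$.
\end{description}
\end{lemma}

\proof (i) The second claim holds because $A$ is a union of unit balls. For the first it is enough to take $m=1$. With $t_1=t\wedge1$,
\begin{align*}
u_q(t,x)&\le\e^{K}\Big(P_{t_1}[u_q(t-t_1,\cdot)](x)+\int_0^1P_s\1_A(x)ds\Big),\\
u_q(t+2,y)&\ge\e^{-3K}\Big(P_{t_1+2}[u_q(t-t_1,\cdot)](y)+\int_0^2P_s\1_A(y)ds\Big).
\end{align*}
The first terms vanish if $t\le1$. Otherwise they are compared by $p_1(x-\cdot)\le Cp_3(y-\cdot)$. If $\dist(x,A)<1$, the last integral is at least $c$. If $\dist(x,A)\ge1$, we compare the integrals by $p_s(x-z)\le Cp_{s'}(y-z)$, which holds for $s\le1$, $s'\in[\frac32,2]$ and $|z-x|\ge1$.

(ii) Take Laplace transforms in (i), and use $u_q(t,x)\le t\e^{\beta_+t}$.

(iii) Let $H$ be the exit time from $B(x,\ell)$. Then $u_q(t,x)\le\Pi_x[\e^{\beta_+H}u_q(t-H,B_H);H\le t]$. Take Laplace transforms and use $\Pi_x[\e^{-2\delta_0H}]\le C\e^{-c\ell}$. \qed

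\bigskip

Fix $x_0\in\R^d$ and an admissible $q$. Let $\mathbb Q$ be the probability on triples $(t,s,B)$, $0<s<t$, whose density with respect to $dt\,ds\,d\Pi_{x_0}$ is
\[
\hat u_q(x_0)^{-1}\,\e^{-\gamma t}\exp\Big\{\int_0^sq(t-r,B_r)dr\Big\}\1_A(B_s).
\]
Its occupation measure is $I(D):=\mathbb Q\big[\int_0^s\1_D(B_r)dr\big]$. By the Markov property,
\begin{equation}\label{I}
\hat u_q(x_0)I(D)=\int_0^\infty\!\!\int_D\e^{-\gamma a}u_q(a,y)h(a,y)\,dy\,da,
\end{equation}
where
\[
h(a,y):=\int_0^\infty\e^{-\gamma r}k_q(a,y;a+r,x_0)\,dr.
\]
Since $q$ is nonincreasing in time, $h(a,y)$ is nonincreasing in $a$.

\begin{lemma}\label{occ}
Let $m\ge1$ be an integer.
\begin{description}
\item{(i)} For every Borel set $D$ and $\theta\in\R$, we have $\hat u_{q+\theta\1_D}(x_0)\ge\e^{\theta I(D)}\hat u_q(x_0)$.
\item{(ii)} If $D$ has diameter at most $m$, $q\le q'\le\gamma-\delta_0$, and $q'=q$ outside $D$, then
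\[
\hat u_{q'}(x_0)\le\big(1+\e^{Cm}I(D)\big)\hat u_q(x_0).
\]
\item{(iii)} If $D$ has diameter at most $m$, then $I(D)\le Cm$. Also $I(\R^d)\le C(1+\dist(x_0,A))$.
\end{description}
\end{lemma}

\proof (i) This is Jensen's inequality under $\mathbb Q$.

(ii) The two forms of Duhamel's formula give
\begin{align}
\hat u_{q'}(x_0)-\hat u_q(x_0)&\le C\int_0^\infty\!\!\int_D\e^{-\gamma a}h(a,y)u_{q'}(a,y)\,dy\,da,\label{du1}\\
u_{q'}(a,y)&\le u_q(a,y)+C\int_0^a\!\!\int_Dk_{q'}(b,y';a,y)u_q(b,y')\,dy'db.\label{du2}
\end{align}
If $a-b\le2m$, then $k_{q'}\le\e^{Cm}k_q$. Also $\int k_q(b,y';a,y)u_q(b,y')dy'\le u_q(a,y)$. So this range of $b$ contributes at most $\e^{Cm}u_q(a,y)$ to \eqref{du2}.

If $a-b>2m$ and $y,y'\in D$, we use
\begin{gather*}
u_q(b,y')\le C^mu_q(b+2m,y),\qquad h(a,y)\le h(b+2m,y),\\
\int k_{q'}(b,y';a,y)dy'\le\e^{(\gamma-\delta_0)(a-b)}.
\end{gather*}
The contribution of this range to \eqref{du1} is therefore at most
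\[
\e^{Cm}\int_D\int_0^\infty\e^{-\gamma b}u_q(b+2m,y)h(b+2m,y)\int_b^\infty\e^{-\delta_0(a-b)}da\,db\,dy .
\]
By \eqref{I}, each contribution to \eqref{du1} is at most $\e^{Cm}\hat u_q(x_0)I(D)$.

(iii) By (i) and Lemma \ref{harnack}(ii),
\[
\e^{\delta_0I(\R^d)}\le\hat u_{q+\delta_0}(x_0)/\hat u_q(x_0)\le C\e^{C\dist(x_0,A)}.
\]
In particular $I$ is finite. Applying (i) and (ii) with $q'=q+\delta_0\1_D$ gives $\e^{\delta_0I(D)}\le1+\e^{Cm}I(D)$. This forces $I(D)\le Cm$. \qed

\begin{lemma}\label{green}
For fixed $\lambda>\beta_+$,
\begin{gather*}
c\e^{-C|x-y|}\le G_\lambda(x,y)\le C\e^{-c|x-y|},\qquad G_\lambda(x,z)\ge c\,G_\lambda(x,y)G_\lambda(y,z),\\
|\log G_\lambda(x,y)-\log G_\lambda(x',y')|\le C(1+|x-x'|+|y-y'|),\\
p^\beta_t(x,y)\le C\e^{\lambda t}G_\lambda(x,y)\quad\text{for }t\ge2 .
\end{gather*}
\end{lemma}

\proof With $\gamma=\lambda$ and $A=B(y,1)$ we have $G_\lambda(\cdot,y)=\lambda\hat u_\beta$. So Lemma \ref{harnack} gives the two-sided bound and the regularity in $x$.

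Let $H$ be the hitting time of $\overline{B(y,1)}$, and let $\zeta=\Pi_x[\e^{-\lambda H}e_\beta(H);H<\infty]$. The strong Markov property gives $G_\lambda(x,y)\le C\zeta$ and $G_\lambda(x,z)\ge c\zeta G_\lambda(y,z)$. This proves the product inequality, and with it the regularity in $y$.

Finally, $p_1(\cdot-y)\le CP_s\1_{B(y,1)}$ for $s\in[2,3]$. Hence $p^\beta_t(x,y)\le CP^\beta_{t-1+s}\1_{B(y,1)}(x)$ for such $s$, and we integrate over $s$. \qed

\subsection{Arrival times}

Let $u^A$ solve \eqref{pde} with $f=0$ and $\phi=\1_A$. It is nondecreasing in $t$ and in $A$. Hence $u^A=u_q$ for the admissible potential $q(t,x)=g(x,u^A(t,x))$. With $\theta_0:=\beta_-/(2\alpha_+)$, define
\[
T_A(x):=\inf\{t:u^A(t,x)\ge\theta_0\},\qquad T(x,y):=T_{B(y,1)}(x),\qquad\Phi(x,A):=-\log\hat u^A(x).
\]

We record two consequences of the maximum principle. Let $u$ and $v$ be bounded solutions of \eqref{pde}, possibly with different data. First, if $0<\theta\le1$, then $\theta u$ is a subsolution wherever the source of $u$ vanishes, because $g(x,\cdot)$ is decreasing. Applied to $u^A$ outside $\overline A$, this gives
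\begin{equation}\label{comp}
v\ge\theta\text{ on }[t_0,\infty)\times\overline A\quad\Longrightarrow\quad v(t_0+t,\cdot)\ge\theta K_0^{-1}u^A(t,\cdot)\ \text{ for all }t\ge0 .
\end{equation}
Second, choose $\rho$ so large that the principal Dirichlet eigenvalue of $-\frac12\Delta$ in $B(0,\rho)$ is at most $\beta_-/4$. Let $\varphi$ be the eigenfunction with $\varphi(0)=\max\varphi=1$. Since $g\ge\beta_-/2$ on $[0,\theta_0]$, the function $(\theta_0\wedge\theta\e^{\beta_-s/4})\varphi(\cdot-x)$ is a subsolution in $B(x,\rho)$. Thus
\begin{equation}\label{grow}
v(t,\cdot)\ge\theta\text{ on }B(x,\rho)\quad\Longrightarrow\quad v(t+s,x)\ge\theta_0\wedge\theta\e^{\beta_-s/4}\ \text{ for all }s\ge0 .
\end{equation}

\begin{lemma}\label{arr}
\begin{description}
\item{(i)} $|T_A(x)-T_A(y)|\le C(1+|x-y|)$ and $T_A(x)\le C(1+\dist(x,A))$.
\item{(ii)} $u^A(T_A(x)-s,x)\le C\e^{-cs}$ for $0\le s\le T_A(x)$.
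\item{(iii)} $T_A(x)\le T(x,y)+T_A(y)+C$.
\item{(iv)} $c\dist(x,A)-C\le\Phi(x,A)\le\gamma T_A(x)+C$.
\end{description}
\end{lemma}

\proof Lemma \ref{harnack}(i) and \eqref{grow} give
\begin{equation}\label{grow2}
u^A(t+C+s,x)\ge\theta_0\wedge c\,\e^{\beta_-s/4}u^A(t,x).
\end{equation}
This implies (ii), and together with Lemma \ref{harnack}(i) it implies (i).

For (iii), we have $u^A\ge c$ on $[T_A(y)+2,\infty)\times\overline{B(y,1)}$. By \eqref{comp}, $u^A(T_A(y)+2+T(x,y),x)\ge c$, and \eqref{grow2} finishes the proof.

The lower bound in (iv) follows from Lemma \ref{harnack}(ii),(iii). The upper bound holds because $u^A(t,x)\ge\theta_0$ for $t\ge T_A(x)$. \qed

\bigskip

In a fixed environment, the process reaches $A$ within a bounded time of $T_A(0)$.

\begin{lemma}\label{quenched}
Let $s\ge0$.
\begin{description}
\item{(i)} $\pp^\omega_0(\tau_A\le T_A(0)-s)\le C\e^{-cs}$.
\item{(ii)} $\pp^\omega_0(X_t\ne0,\ X_t(A)=0)\le C\e^{-cs}$ for $t\ge T_A(0)+s$.
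\item{(iii)} In the case \eqref{kpp}, the solution with $v(0,\cdot)=\1_A$ satisfies $v(t,0)\le C\e^{-cs}$ for $t\le T_A(0)-s$, and $1-v(t,0)\le C\e^{-cs}$ for $t\ge T_A(0)+s$.
\end{description}
\end{lemma}

\proof We may take $s$ large.

(i) We may assume $T_A(0)\ge s$, so that $\dist(0,A)>1$. Let $u_N$ solve \eqref{pde} with $f=0$ and $\phi=N\1_A$. As $A$ is open and $X$ is right-continuous,
\[
\pp^\omega_0(\tau_A<t)\le\pp^\omega_0\Big(\int_0^tX_r(A)dr>0\Big)\le\sup_Nu_N(t,0).
\]
If $\dist(y,A)\ge1$, the Keller--Osserman function $C(1-|\cdot-y|^2)^{-2}$ is a supersolution in $B(y,1)$. Hence $u_N(t,y)\le C$ for all $N$ and $t$. On the boundary of $O=\{\dist(\cdot,A)>1\}$ we also have $u^A(t+1,\cdot)\ge c$. Comparing a small multiple of $u_N$ with $u^A(\cdot+1,\cdot)$ in $O$, we get $u_N(t,0)\le Cu^A(t+1,0)$. Now take $t=T_A(0)-s+1$ and apply Lemma \ref{arr}(ii).

(ii) Let $v$ and $\bar v$ solve \eqref{pde} with $\phi=0$ and initial data $\1_A$ and $N\ge1$, respectively. By comparison with an ordinary differential equation, $\bar v\le C$ from time $1$ on, uniformly in $N$. We have $v(1,\cdot)\ge c$ within distance $\rho$ of $\overline A$. So \eqref{grow} and \eqref{comp} give $v(r+1,\cdot)\ge c\,u^A(r,\cdot)$ for all $r\ge0$. By Lemma \ref{arr}(i), there are constants $\delta,\theta_1>0$ such that $v\ge\theta_1$ on $[t-s/2,t]\times B(0,\delta s)$.

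By \eqref{g}, the function $w=\bar v-v\in[0,\bar v]$ solves a linear equation whose potential is at most $g(\cdot,\bar v)-\alpha_-v$. The function $\bar v$ solves the linear equation with potential $g(\cdot,\bar v)$. Apply the Feynman--Kac formula over a time $\ell=\delta's$, where $\delta'\le\frac12$. This gives
\[
w(t,0)\le\e^{-\alpha_-\theta_1\ell}\,\bar v(t,0)+C\e^{\beta_+\ell}\,\Pi_0\Big(\sup_{r\le\ell}|B_r|\ge\delta s\Big)\le C\e^{-cs},
\]
if $\delta'$ is small enough. Therefore
\[
\pp^\omega_0(X_t(A)=0)-\pp^\omega_0(X_t=0)\le\e^{-v(t,0)}-\lim_{N\to\infty}\e^{-\bar v(t,0)}\le C\e^{-cs}.
\]

(iii) Here $v\le1$, so $v(t,0)\le2(1-\e^{-v(t,0)})\le2\pp^\omega_0(\tau_A\le t)$, and (i) applies. The second claim is the bound on $w$ with $N=1$, for which $\bar v\equiv1$. \qed

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Concentration of the Laplace transform}

The next result does not use \eqref{A2}.

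\begin{proposition}\label{conc}
Fix $\gamma>\beta_+$ and let $n\ge3$. Let $F=\Phi(x,A)$ with $\dist(x,A)\le n$, or let $F=-\log G_\gamma(x,y)$ with $|x-y|\le n$. Then
\[
\p(|F-\E F|\ge s\sigma_n)\le C\e^{-cs}\quad\text{for all }s\ge0 .
\]
\end{proposition}

\proof In both cases $F=-\log\hat u_q(x)$ up to an additive constant. The potential is $q=g(\cdot,u^A)$ in the first case, and $q=\beta$, with $A=B(y,1)$, in the second. Let $I$ be the associated occupation measure for $x_0=x$, and put $I_z:=I(Q_z)$.

\emph{Step 1: changing one cube.} We claim that if $\omega'$ differs from $\omega$ only at $z$, then
\begin{equation}\label{infl}
|F(\omega')-F(\omega)|\le CI_z(\omega).
\end{equation}
Let $q'$ equal $\beta_+$ on $Q_z$ and $q$ elsewhere, and let $q''=q-2K\1_{Q_z}$. It suffices to show that the solution in the environment $\omega'$ lies between $u_{q''}$ and $u_{q'}$. Then \eqref{infl} follows from Lemma \ref{occ}(i),(ii).

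In the linear case this is clear. In the nonlinear case, let $u^+$ and $u^-$ be the solutions obtained by replacing $\omega_z$ with $(\beta_+,\alpha_-,0)$ and $(\beta_-,\alpha_+,0)$. By \eqref{g}, the solutions for $\omega$ and for $\omega'$ both lie between $u^-$ and $u^+$. Hence $g(\cdot,u^+)\le q\le g(\cdot,u^-)$ outside $Q_z$. It follows that $u_{q''}\le u^-$ and $u^+\le u_{q'}$.

\emph{Step 2: averaging.} Let $m=\lceil n^{1/4}\rceil$ and $W=\{0,\dots,m-1\}^d$. For $w\in W$, let $F^w$ and $I^w_z$ be defined as above with $(x+w,A+w)$ in place of $(x,A)$. Then
\begin{equation}\label{shift}
|F^w-F|\le Cm .
\end{equation}
In the linear case this follows from Lemma \ref{green}. In the nonlinear case, Lemma \ref{harnack}(i) gives $u^{A+w}\ge\e^{-Cm}$ on $[Cm,\infty)\times\overline A$. Then \eqref{comp} gives $\Phi(x,A+w)\le\Phi(x,A)+Cm$. We exchange the two targets for the reverse bound, and move the starting point by Lemma \ref{harnack}(ii).

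Let $\bar F$ and $\bar I_z$ be the averages of $F^w$ and $I^w_z$ over $W$. By Lemma \ref{occ}(iii) and stationarity,
\begin{equation}\label{bars}
\bar I_z\le C,\qquad\sum_z\bar I_z\le Cn,\qquad\E\bar I_z=m^{-d}\,\E I\Big(\bigcup_{w\in W}Q_{z-w}\Big)\le Cm^{1-d}\le Cn^{-1/4}.
\end{equation}
The last inequality is where we use $d\ge2$.

\emph{Step 3: exponential moments.} Let $|\theta|\le1$ and $f=\e^{\theta\bar F/2}$, which is bounded. By \eqref{infl} and \eqref{bars}, changing $\omega_z$ changes $f$ by at most $J_z:=C|\theta|\bar I_zf$. Moreover,
\begin{gather*}
\sum_z\|J_z\|_2^2\le C\theta^2n\,\E f^2,\qquad\sum_z\|J_z\|_1\le C|\theta|n\|f\|_2,\\
\|J_z\|_1\le C|\theta|\,\|\bar I_z\|_2\|f\|_2\le C|\theta|n^{-1/8}\|f\|_2 .
\end{gather*}
So $\sum_z\|J_z\|_1^2\le C\theta^2n^{7/8}\E f^2$. Lemma \ref{tal} with $\kappa=n^{1/16}$ yields
\[
\Var f\le C_1\theta^2\sigma_n^2\,\E f^2
\]
for some constant $C_1\ge1$.

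Put $\Lambda(\theta)=\E\,\e^{\theta(\bar F-\E\bar F)}$. For $|\theta|\le(2\sqrt{C_1}\sigma_n)^{-1}$, the last bound reads
\[
\Lambda(\theta)\le(1-C_1\theta^2\sigma_n^2)^{-1}\Lambda(\theta/2)^2.
\]
Since $\Lambda(2^{-j}\theta)^{2^j}\to1$, iteration gives $\Lambda(\theta)\le\prod_{j\ge0}(1-4^{-j-1})^{-2^j}<\infty$. Chebyshev's inequality proves the assertion for $\bar F$. By \eqref{shift} and $m\le C\sigma_n$, it holds for $F$ as well. \qed

\subsection{The limiting norms}\label{norms}

\begin{lemma}\label{lemnorm}
\begin{description}
\item{(i)} There are norms $\mu$ and $a_\lambda$, $\lambda>\beta_+$, such that as $|y-x|\to\infty$,
\[
\E T(x,y)=\mu(y-x)+o(|y-x|),\qquad-\E\log G_\lambda(x,y)=a_\lambda(y-x)+o(|y-x|).
\]
The function $\lambda\mapsto a_\lambda(x)$ is concave.
\item{(ii)} Fix $\epsilon>0$ and $N\ge1$. For $L\ge1$ and $|y-x|\le NL$,
\[
\p\big(T(x,y)>\mu(y-x)+\epsilon L\big)\le C\e^{-cL}.
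\]
\item{(iii)} Under \eqref{A2} there are $\gamma'>\gamma>\beta_+$ and $\eta>0$ such that
\begin{equation}\label{vel}
a_{\gamma'}(x)-a_\gamma(x)\ge(1+\eta)(\gamma'-\gamma)\mu(x)\quad\text{for all }x .
\end{equation}
\end{description}
\end{lemma}

\proof (i) By Lemmas \ref{green} and \ref{arr}, the functions $z\mapsto\E T(0,z)+C$ and $z\mapsto-\E\log G_\lambda(0,z)+C$ are subadditive on $\Z^d$. They lie between $c|z|-C$ and $C(1+|z|)$. Also, $T$ and $\log G_\lambda$ change by at most $C(1+\ell)$ when an argument moves by $\ell$. Fekete's lemma gives the limits along rational rays, and this regularity makes the convergence uniform over all directions. The limits are symmetric because the law of the medium is invariant under reflection. Concavity follows from H\"older's inequality.

(ii) Fix a large $\ell$, and let $|x'-y'|=\ell$. Replace $\omega_z$ by $(\beta_-,\alpha_+,0)$ in every cube that does not meet $B(x',C_2\ell)$. Let $\tilde u$ and $\tilde T(x',y')$ be the resulting versions of $u=u^{B(y',1)}$ and $T(x',y')$. Then $\tilde u\le u$. In $B(x',C_2\ell)$, the difference solves a linear equation with potential at most $\beta_+$. At time $t=T(x',y')\le C\ell$ we therefore have
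\[
(u-\tilde u)(t,x')\le K_0\e^{\beta_+t}\,\Pi_0\Big(\sup_{r\le t}|B_r|\ge C_2\ell\Big)\le\theta_0/2,
\]
if $C_2$ is large. By \eqref{grow2}, $T\le\tilde T\le T+C$.

Cut the segment $[x,y]$ into $k\le NL/\ell$ pieces $[x_i,x_{i+1}]$ of length $\ell$ and a shorter remainder. By Lemma \ref{arr},
\[
T(x,y)\le\sum_{i<k}\big(\tilde T(x_i,x_{i+1})+C\big)+C\ell .
\]
The summands are bounded and have a finite range of dependence. By (i), if $\ell$ is large, each has mean at most $\mu(x_{i+1}-x_i)+\epsilon\ell/(2N)$. Split the sum into boundedly many sums of independent terms and apply Hoeffding's inequality.

(iii) For each unit vector $e$ there are $\lambda'>\lambda>\beta_+$ with $a_{\lambda'}(e)-a_\lambda(e)>(\lambda'-\lambda)\mu(e)$. This persists in a neighbourhood of $e$. Cover the sphere by finitely many such neighbourhoods, and take $\beta_+<\gamma<\gamma'$ below all the corresponding values of $\lambda$. By concavity, $a_{\gamma'}-a_\gamma>(\gamma'-\gamma)\mu$ on the sphere. Compactness and homogeneity give \eqref{vel}. \qed

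\bigskip

The variables $T(0,Nx)/N$ are bounded, so (i) and (ii) imply that they converge to $\mu(x)$ in probability. With Lemma \ref{quenched}, this gives the description of $\mu$ in Section 1.2.

\subsection{The Laplace transform determines the arrival time}

From now on we assume \eqref{A2}, and $\gamma,\gamma',\eta$ are as in \eqref{vel}.

\begin{proposition}\label{key}
If $n\ge3$, $\dist(0,A)\le n$ and $s\ge0$, then
\[
\p\big(|\gamma T_A(0)-\Phi(0,A)|\ge s\sigma_n\big)\le C\e^{-cs}.
\]
\end{proposition}

\proof Write $u=u^A$. By Lemma \ref{arr}, $T_A(0)\le C_0n$ and $-C\le\gamma T_A(0)-\Phi(0,A)\le Cn$. So it suffices to show that, for large $n$ and $\sigma_n\le L\le n$,
\begin{equation}\label{goal}
\p\big(\gamma T_A(0)-\Phi(0,A)>CL\big)\le C\e^{-cL/\sigma_n}.
\end{equation}
We extend $u$ by $0$ to negative times. Outside $\overline A$ it then solves the equation without source at all times. The constants $N_1<N_2<N_3$ and $\epsilon$ are chosen below, independently of $n$, $L$ and $A$.

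\emph{Step 1: a good event.} Let $\mathcal G$ be the event that, whenever $|y|\le N_1C_0n$ and $|y'-y|\le N_1L$,
\begin{equation}\label{good}
T(y,y')\le\mu(y'-y)+\epsilon L,\qquad|\log G_\lambda(y,y')+a_\lambda(y'-y)|\le\epsilon L\quad\text{for }\lambda\in\{\gamma,\gamma'\}.
\end{equation}
By the regularity in $y$ and $y'$, it is enough to check these bounds, with $\epsilon/2$ in place of $\epsilon$, at $Cn^{2d}$ pairs of lattice points. Lemma \ref{lemnorm} and Proposition \ref{conc} give
\[
\p(\mathcal G^c)\le Cn^{2d}\e^{-cL/\sigma_L}\le C\e^{-cL/\sigma_n}.
\]
Here we used $L/\sigma_L\ge n^{1/6}$ for large $n$, and $\sigma_L\le\sigma_n$. The rest of the proof is deterministic and takes place on $\mathcal G$.

\emph{Step 2: early points.} By Lemma \ref{green},
\begin{equation}\label{Glow}
G_\gamma(y,y')\ge c\e^{-C_3N_1L}\quad\text{for }|y'-y|\le N_1L,
\end{equation}
where $C_3$ does not depend on $N_1$. Consider the paths in the definition of $G_\gamma(y,y')$ that last longer than $N_2L$ or leave $B(y,N_2L)$. Since $\beta-\gamma\le-2\delta_0$, their total weight is at most $C\e^{-cN_2L}$. So, given $N_1$, we can choose $N_2$ such that for $|y'-y|\le N_1L$,
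\begin{equation}\label{trunc}
\int_0^{N_2L}\e^{-\gamma r}\,\Pi_y\Big[e_\beta(r);\,B_r\in B(y',1),\ \sup_{r'\le r}|B_{r'}-y|\le N_2L\Big]dr\ge\tfrac12G_\gamma(y,y').
\end{equation}

Call a point $(t,y)$ \emph{early} if $0\le t\le T_A(y)-N_3L$. By Lemma \ref{arr}(i),(ii), we can choose $N_3$ such that every early point satisfies $\dist(y,A)>N_1L$ and
\begin{equation}\label{small}
u(t',y')\le\e^{-L}\quad\text{for }t'\le t+(N_2+1)L,\ \ |y'-y|\le N_2L .
\end{equation}
Define
\[
U(t,y):=\int_{-L}^{(N_2+1)L}\e^{-\gamma l}u(t+l,y)\,dl .
\]
We claim that if $(t,y)$ is early, $|y'-y|\le N_1L$ and $b\in\{0,L\}$, then
\begin{equation}\label{reroute}
\e^{\gamma b}G_\gamma(y,y')\,u(t-b,y')\le C\,U(t,y).
\end{equation}

This is trivial if $t\le b$. Otherwise let $r\le N_2L$. Bound $u(t-b+2+r,y)$ from below by the Feynman--Kac formula over time $r$, keeping only the paths in \eqref{trunc}. Along them the potential is at least $\beta-\alpha_+\e^{-L}$, by \eqref{g} and \eqref{small}. So their weight is at least $\frac12e_\beta(r)$. At their endpoints, $u(t-b+2,B_r)\ge c\,u(t-b,y')$ by Lemma \ref{harnack}(i). Multiply by $\e^{-\gamma r}$, integrate over $r$, and substitute $l=r+2-b$. This proves \eqref{reroute}.

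\emph{Step 3: fast steps are negligible.} Let $H$ be the exit time of $B$ from the ball of radius $N_1L$ around $B_0$. Call a step of duration $L$ \emph{regular} if the event
\[
\mathcal R:=\{H>L,\ T_A(B_L)\ge T_A(B_0)-L\}
\]
occurs. We claim that for early $(t,y)$ with $|y|\le N_1C_0n$,
\begin{equation}\label{onestep}
u(t,y)\le\Pi_y\big[e_\beta(L)u(t-L,B_L);\mathcal R\big]+\e^{-cL}U(t,y).
\end{equation}

Stop the Feynman--Kac formula at $H\wedge L$, and use $g\le\beta$ and the monotonicity of $u$ in time. The paths outside $\mathcal R$ contribute at most
\begin{equation}\label{exc}
\e^{\beta_+L}\,\Pi_y(H\le L)\sup_{|y'-y|=N_1L}u(t,y')+\int_Dp^\beta_L(y,y')\,u(t-L,y')\,dy',
\end{equation}
where $D=\{y':|y'-y|\le N_1L,\ T_A(y')<T_A(y)-L\}$.

By \eqref{Glow} and \eqref{reroute} with $b=0$, the first term is at most
\[
C\exp\{(\beta_+-cN_1^2+C_3N_1)L\}\,U(t,y).
\]
The constant $c$ here comes from the Gaussian tail bound and depends only on $d$. We fix $N_1$ so large that the exponent is at most $-L$.

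For $y'\in D$, Lemma \ref{arr}(iii) and \eqref{good} give
\[
L<T_A(y)-T_A(y')\le\mu(y'-y)+\epsilon L+C.
\]
Hence $\mu(y'-y)\ge(1-2\epsilon)L$. Now use the last bound in Lemma \ref{green} with $\lambda=\gamma'$, then \eqref{reroute} with $b=L$, and then \eqref{good} and \eqref{vel}. We obtain
\begin{align*}
p^\beta_L(y,y')\,u(t-L,y')&\le C\e^{(\gamma'-\gamma)L}\,\frac{G_{\gamma'}(y,y')}{G_\gamma(y,y')}\,U(t,y)\\
&\le C\exp\big\{(\gamma'-\gamma)\big[1-(1+\eta)(1-2\epsilon)\big]L+2\epsilon L\big\}\,U(t,y).
\end{align*}
We fix $\epsilon$ so small that this exponent is a negative multiple of $L$. As $D$ has volume at most $CL^d$, we get \eqref{onestep} for large $n$.

\emph{Step 4: iteration.} Let $(t,0)$ be early, so that $t\le C_0n$. Let $\mathcal R_j$ be the event that the first $j$ steps of duration $L$ are all regular. On $\mathcal R_j$, if $jL\le t$, the point $(t-jL,B_{jL})$ is again early and $|B_{jL}|\le N_1C_0n$. Since $u$ vanishes at negative times, iterating \eqref{onestep} gives
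\begin{equation}\label{iter}
u(t,0)\le\e^{-cL}\sum_{0\le j\le t/L}\Pi_0\big[e_\beta(jL)\,U(t-jL,B_{jL});\mathcal R_j\big].
\end{equation}

Fix $j\le t/L$ and $l\in[-L,(N_2+1)L]$. On $\mathcal R_j$, we apply \eqref{small} at the start of each step. This shows that $u(t+l-r,B_r)\le\e^{-L}$ for all $r<jL$. Since $\alpha_+C_0n\e^{-L}\le\log2$ for large $n$, the Feynman--Kac formula gives
\[
\Pi_0\big[e_\beta(jL)\,u(t+l-jL,B_{jL});\mathcal R_j\big]\le2u(t+l,0).
\]
So each term of the sum in \eqref{iter} is at most $2U(t,0)\le2\e^{\gamma t}\hat u(0)$. Therefore
\[
\e^{-\gamma t}u(t,0)\le Cn\,\e^{-cL}\,\hat u(0)\quad\text{for }0\le t\le T_A(0)-N_3L .
\]
These times contribute at most $Cn^2\e^{-cL}\hat u(0)\le\frac12\hat u(0)$ to $\hat u(0)$. Since $u\le K_0$, we conclude that
\[
\hat u(0)\le2K_0\gamma^{-1}\e^{-\gamma(T_A(0)-N_3L)}.
\]
Thus $\gamma T_A(0)-\Phi(0,A)\le CL$ on $\mathcal G$, which proves \eqref{goal}. \qed

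\bigskip

\noindent\textbf{Proof of Theorem \ref{thm1}:} Put $t_A:=\E\Phi(0,A)/\gamma$. Propositions \ref{conc} and \ref{key} give
\begin{equation}\label{Tconc}
\p\big(|T_A(0)-t_A|\ge s\sigma_n/2\big)\le C\e^{-cs}.
\end{equation}
Outside this event, apply Lemma \ref{quenched}(i),(ii) with $s\sigma_n/2$ in place of $s$. This proves both tail bounds.

On $\mathcal S$, the event $\{\tau_A>t\}$ implies $X_t\ne0$ and $X_t(A)=0$. Since $\bp(\mathcal S)\ge c$, we get $\bp(|\tau_A-t_A|>s\sigma_n\,|\,\mathcal S)\le C\e^{-cs}$. The variance bound follows. \qed

\section{Proofs of Theorem \ref{thm2} and Theorem \ref{thm3}}\label{sec4}

For $r\ge0$ let $A_r:=\{x:|x|>r\}$ and $t(r):=t_{A_r}$. The function $t(\cdot)$ is nondecreasing, and $cr-C\le t(r)\le C(1+r)$ by Lemma \ref{arr}. To pass from time to space we need a lower bound on its increments.

\begin{lemma}\label{incr}
For all $r,\ell\ge0$, we have $t(r+\ell)\ge t(r)+c\ell-C\sigma_{r\vee3}$.
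\end{lemma}

\proof We may take $\ell$ large. By Lemma \ref{harnack}(iii), there is $c_1>0$ such that
\[
\Phi(0,A_{r+\ell})\ge c_1\ell-C+\inf_{|y|=\ell}\Phi(y,A_{r+\ell}).
\]
For fixed $\delta>0$, choose $Y\subset\Z^d\cap\overline{B(0,\ell)}$, of cardinality bounded in terms of $\delta$ and $d$, such that each point of the sphere $\{|y|=\ell\}$ is within $\delta\ell+C$ of $Y$. If $\delta$ is small, Lemma \ref{harnack}(ii) gives
\[
\Phi(0,A_{r+\ell})\ge\tfrac12c_1\ell-C+\min_{y\in Y}\Phi(y,A_{r+\ell}).
\]
For $y\in Y$ we have $A_{r+\ell}\subset y+A_r$. Hence $\Phi(y,A_{r+\ell})\ge\Phi(y,y+A_r)$, and the latter has the law of $\Phi(0,A_r)$. By Proposition \ref{conc}, the expected minimum of these boundedly many variables is at least $\gamma t(r)-C\sigma_{r\vee3}$. \qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm2}:} For large $t$ put $r_t:=\sup\{r\ge0:t(r)\le t\}$. Then $ct\le r_t\le Ct$ and $t(r_t-1)\le t<t(r_t+1)$. We may take $s$ large. Let $\ell=s\sigma_t$. By Lemma \ref{incr},
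\[
t(r_t+\ell)\ge t+c\ell,\qquad\text{and}\qquad t(r_t-\ell)\le t-c\ell\quad\text{if }\ell\le r_t .
\]

Consider the lower tail. The event $\{X_t\ne0,\ R_t<r_t-\ell\}$ is empty if $\ell>r_t$. Otherwise it is contained in $\{X_t\ne0,\ X_t(A_{r_t-\ell})=0\}$. This has probability at most $C\e^{-cs}$, by Theorem \ref{thm1} with $n=Ct$.

For the upper tail, $R_t>r_t+\ell$ implies $\tau_{A_{r_t+\ell}}\le t$. By Lemma \ref{arr}(iv), there is a constant $C'$ such that, if $\ell>C't$, then $T_{A_{r_t+\ell}}(0)\ge t+c\ell$ in every environment. In that case Lemma \ref{quenched}(i) bounds the probability by $C\e^{-c\ell}\le C\e^{-cs}$. If $\ell\le C't$, then Theorem \ref{thm1} with $n=Ct$ bounds it by $C\e^{-cs}$. \qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{thm3}:} Part (i) follows from \eqref{Tconc} and Lemma \ref{quenched}(iii).

By McKean's representation \cite{McK}, the quenched probability of $\{M_t>r\}$ is $v(t,0)$, where $v$ solves \eqref{kpp} with initial datum $\1_{A_r}$. So part (i) and Lemma \ref{quenched}(iii) give, for the events $\{M_t>r\}$ and $\{M_t\le r\}$, the same bounds that were used for $R_t$ above. The proof of Theorem \ref{thm2} then yields (ii). \qed

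\appendix
\section{Appendix}

We use Talagrand's inequality \cite[Theorem 1.5]{T}. For a function $f$ on $\{0,1\}^N$ with the uniform measure, let $\Delta_if$ be the change in $f$ when bit $i$ is flipped. Then
\[
\Var f\le C\sum_i\frac{\|\Delta_if\|_2^2}{1+\log(\|\Delta_if\|_2/\|\Delta_if\|_1)},
\]
with an absolute constant $C$. Split the sum according to whether $\|\Delta_if\|_2^2>\kappa\|\Delta_if\|_1^2$. This gives, for every $\kappa>1$,
\begin{equation}\label{cube}
\Var f\le C\Big(\frac1{\log\kappa}\sum_i\|\Delta_if\|_2^2+\kappa\sum_i\|\Delta_if\|_1^2\Big).
\end{equation}
We transfer this to general product spaces by the monotonization method of \cite{BKKKL}; see also \cite{Ke}.

\begin{lemma}\label{tal}
Let $(\omega_z)$ be countably many independent random elements of standard Borel spaces, and let $f(\omega)$ be bounded and measurable. Suppose that the $J_z$ are measurable, and that $|f(\omega')-f(\omega)|\le J_z(\omega)$ whenever $\omega'$ differs from $\omega$ only at $z$. Then for every $\kappa>1$,
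\[
\Var f\le C\Big(\frac1{\log\kappa}\sum_z\|J_z\|_2^2+\kappa\sum_z\|J_z\|_1^2\Big),
\]
with an absolute constant $C$.
\end{lemma}

\proof Each $\omega_z$ is a measurable image of a uniform variable on $[0,1]$, so we may assume that it is uniform. Let $\E_z$ denote integration in the coordinate $z$. Let $\osc_zf$ be the supremum minus the infimum of $f$ along that coordinate. Then $\osc_zf\le2\E_zJ_z$.

Let $\mathcal F$ be generated by the first $k$ binary digits of $N$ of the coordinates. Then $\osc_z\E[f|\mathcal F]\le2\E[\E_zJ_z|\mathcal F]$. Conditional expectations contract $L^1$ and $L^2$. By martingale convergence, it is therefore enough to treat functions $f$ on $\{0,\dots,2^k-1\}^N$ with the uniform measure, and $J_z=\osc_zf$.

Sort the values of $f$ increasingly along one coordinate $z_0$, and call the result $f^*$. This preserves the law of $f$ and $\osc_{z_0}f$. For $z\ne z_0$, let $\overline f$ and $\underline f$ be the maximum and minimum of $f$ along $z$. Sorting preserves order and contracts $L^p$ distances. Hence $\underline f^*\le f^*\le\overline f^*$, and
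\[
\|\osc_zf^*\|_p\le\|\overline f^*-\underline f^*\|_p\le\|\osc_zf\|_p,\qquad p=1,2 .
\]
Sorting also preserves monotonicity in the other coordinates. After sorting each coordinate in turn, we may assume that $f$ is nondecreasing in all of them.

Let $\Delta_{z,j}$ correspond to the $j$th most significant digit of the coordinate $z$. Flipping this digit moves the coordinate by $2^{k-j}$. By monotonicity and telescoping,
\[
\E_z|\Delta_{z,j}f|\le2^{1-j}\osc_zf,\qquad|\Delta_{z,j}f|\le\osc_zf .
\]
Hence $\sum_j\|\Delta_{z,j}f\|_p^2\le2\|\osc_zf\|_p^2$ for $p=1,2$. Now apply \eqref{cube}. \qed

\end{document}
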